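\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ingredient}{Ingredient}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Lie}{\mathcal L}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Closed manifolds without harmonic $2$-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Sacks-Uhlenbeck, a closed smooth Riemannian manifold with $\pi_k\neq0$ for some $k\geq2$ contains a non-constant harmonic $2$-sphere. Meier-Vikman-Wenger extended the case $k=2$ to metric spaces, where harmonic means locally energy minimizing, and asked about $k\geq3$. We show that for $k\geq 3$ the theorem already fails for Riemannian metrics just below the class $C^{1,1}$. Every closed $2$-connected manifold of dimension at least three, exotic $4$-spheres aside, carries a metric which is $C^{1,\alpha}$ for all $\alpha<1$ and admits no non-constant harmonic $2$-sphere. We also answer their question on the quasiconformality of harmonic spheres.
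\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Sacks-Uhlenbeck \cite[Theorem 5.7]{SU} proved that a closed smooth Riemannian manifold $N$ with $\pi_k(N)\neq0$ for some $k\geq2$ receives a non-constant harmonic map from $S^2$. When $\pi_2(N)\neq0$ such a map is found by minimization, and otherwise by a min-max argument. For singular targets there is no Euler-Lagrange equation, and one uses the following definition, see for example \cite{BFHMSZ}, \cite{MVW}. Unless stated otherwise, $E$ is the Korevaar-Schoen energy \cite{KS}. For a manifold with a continuous Riemannian metric it is the Dirichlet energy $\int|du|^2$.

\begin{definition}\label{def:harmonic}
Let $X$ be a complete metric space. A map $u\in W^{1,2}(S^2,X)$ is \emph{harmonic} if $S^2$ can be covered by open sets $U$ such that $u$ minimizes $E$, among maps with the same trace, on every Lipschitz domain compactly contained in $U$.
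\end{definition}

For smooth targets this is the classical notion. The minimization half of the Sacks-Uhlenbeck theorem was carried over to compact locally ${\rm CAT}(1)$ spaces by Breiner et al.~\cite{BFHMSZ}. Meier-Vikman-Wenger \cite{MVW} then showed that curvature bounds are not needed for it. They consider metric spaces with the following property.
\begin{itemize}
\item[$(*)$] $X$ is compact and quasiconvex, has a local quadratic isoperimetric inequality, and all $2$-spheres of small diameter in $X$ are null-homotopic.
\end{itemize}
Every such space with $\pi_2(X)\neq0$ contains a non-constant harmonic sphere. In \cite[Section 1.2]{MVW} they pose two problems. The first is whether, and under which conditions, the existence theorem extends to spaces with $\pi_k(X)\neq0$ for some $k\geq2$. The second is whether harmonic spheres in spaces satisfying $(*)$ are infinitesimally quasiconformal.

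In this article we show that the min-max half of the Sacks-Uhlenbeck theorem does not extend, not even to arbitrarily small $C^{1,\alpha}$ perturbations of round spheres. We also settle the second problem.

\subsection{Statements of main results}

\begin{theorem}\label{thm:main}
Let $N$ be a closed $2$-connected smooth manifold of dimension $n\geq3$ which is not an exotic $4$-sphere. Then there exist a smooth Riemannian metric $g_0$ and a function $\varphi\in\bigcap_{p<\infty}W^{2,p}(N)$ such that every harmonic map from $S^2$ to $(N,e^{2\varphi}g_0)$ is constant.

The function $\varphi$ can be chosen arbitrarily small in any given $W^{2,p}$. If $N=S^n$ then $g_0$ can be taken to be the round metric.
\end{theorem}

The theorem excludes harmonic spheres of every energy, including those which are branched or have self-intersections. The metric $e^{2\varphi}g_0$ is of class $C^{1,\alpha}$ for all $\alpha<1$ and its curvature lies in $L^p$ for all $p<\infty$. It is biLipschitz to $g_0$ with constant as close to $1$ as we like, and in particular satisfies $(*)$. Thus no condition which holds for round spheres and is stable under small biLipschitz changes, such as an isoperimetric inequality or local Lipschitz contractibility, can serve as an answer to the first problem. The Euler-Lagrange system still makes sense for our metrics. The theorem does not rule out solutions of this system, but says that no non-constant solution is locally minimizing.

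For simply connected manifolds it follows that the hypothesis $\pi_2\neq0$ in \cite{MVW} is necessary as well as sufficient.

\begin{corollary}\label{cor:characterization}
Let $N$ be a closed simply connected smooth manifold of dimension at least two which is not an exotic $4$-sphere, and let $0<\alpha<1$. The following are equivalent.
\begin{enumerate}
\item $\pi_2(N)\neq0$.
\item Every continuous Riemannian metric on $N$ admits a non-constant harmonic $2$-sphere.
\item Every $C^{1,\alpha}$ Riemannian metric on $N$ admits a non-constant harmonic $2$-sphere.
\end{enumerate}
\end{corollary}

The regularity in Theorem~\ref{thm:main} cannot be raised to $W^{2,\infty}$. This is shown by the following consequence of \cite{SU} and \cite{BFHMSZ}.

\begin{proposition}\label{prop:sharp}
A closed manifold $N$ with a $C^{1,1}$ Riemannian metric and with $\pi_k(N)\neq0$ for some $k\geq2$ admits a non-constant harmonic $2$-sphere.
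\end{proposition}

The closest precedents of Theorem~\ref{thm:main} known to us concern geodesics. Hartman-Wintner \cite{HW51} found metrics of class $C^{1,\alpha}$ for which a solution of the geodesic equation is not locally minimizing, and Gruber \cite{Gru} proved that a typical convex surface contains no closed geodesic. For curves one can exploit that shortest paths avoid conical points. Since points have zero capacity in dimension two, a minimal surface can bend around a small obstacle, and our construction rests on a different mechanism.

The answer to the second problem depends on the definition of energy. Let $s_z$ be the approximate metric derivative of $u$ at $z$. The map $u$ is infinitesimally $Q$-quasiconformal if $\max_{S^1}s_z\leq Q\min_{S^1}s_z$ for almost every $z$. The Korevaar-Schoen energy has density $\frac1\pi\int_{S^1}s_z^2$ and the Reshetnyak energy has density $\max_{S^1}s_z^2$.

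\begin{theorem}\label{thm:qc}
Every harmonic $2$-sphere in a complete metric space is infinitesimally $Q$-quasiconformal for a universal constant $Q$. In contrast, there exist a space $X$ satisfying $(*)$ and a map $S^2\to X$ which is harmonic for the Reshetnyak energy and is not infinitesimally quasiconformal.
\end{theorem}

Our construction gives no lower bound on the curvature, so it leaves the following open.

\begin{question}
Does every compact Alexandrov space with $\pi_k\neq0$ for some $k\geq3$ admit a non-constant harmonic $2$-sphere?
\end{question}

\subsection{Outline of proofs}
The metric in Theorem~\ref{thm:main} is a limit of smooth metrics. Each of these contains minimal spheres by \cite{SU}. We therefore aim to make all of them unstable on smaller and smaller pieces. Call a minimal sphere $\rho$-unstable if its second variation is negative for a variation supported on a piece of diameter less than $\rho$.

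It is easy to make a given sphere $\rho$-unstable by adding curvature near one of its points. However, this raises the Morse index, and new minimal spheres bifurcate from the old one. We avoid this by moving an instability which is already present.

\begin{ingredient}
The Jacobi operator of an unstable non-degenerate minimal sphere can be deformed through non-degenerate operators into one with a negative direction supported in an arbitrarily small disc. All operators on the way are bounded above by a single operator which is still unstable.
\end{ingredient}

We realize the whole deformation by one conformal factor, using the logarithm of the distance to the sphere as the parameter. Non-degeneracy then prevents new minimal spheres from appearing nearby.

Elsewhere new spheres may appear, for instance near branched covers of the old one. To continue we must know that none of them is stable, however large its energy. For this we call a metric \emph{unstable} if it admits no stable minimal sphere, no stable minimal projective plane, and no stable minimal map from $\C$ with bounded differential. As in Brody's work on complex hyperbolicity \cite{Bro}, including maps from $\C$ makes the condition open. The upper bound in the first ingredient shows that it also survives our conformal change.

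\begin{ingredient}
An unstable metric can be perturbed, by an arbitrarily small amount in $W^{2,p}$, to an unstable metric in which all minimal spheres below a given energy are $\rho$-unstable.
\end{ingredient}

The theorem follows by applying this repeatedly, with the energy bound tending to infinity and $\rho$ tending to zero.

\subsection{Structure of article}
Section~\ref{sec:prelim} collects facts about minimal maps and their limits. Section~\ref{sec:generic} contains the transversality statement that we need. The first ingredient is proved in Section~\ref{sec:concentrate} and turned into a change of metric in Section~\ref{sec:realize}. The second ingredient is proved in Section~\ref{sec:raise}. Section~\ref{sec:start} provides unstable metrics with which to start. Theorem~\ref{thm:main}, its corollary and Proposition~\ref{prop:sharp} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:qc} in Section~\ref{sec:qc}.

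\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $N$ is a closed connected smooth manifold, of dimension $n\geq3$ unless stated otherwise. Until Section~\ref{sec:proofs} all metrics are smooth. Diameters in $N$ and Sobolev norms on $N$ refer to a fixed background metric. The letter $\Sigma$ stands for $S^2$ or $\RP^2$ with the round metric, and $d_\Sigma\in\{6,3\}$ is the dimension of its conformal group. Conformal maps may reverse orientation. Holomorphic objects on $\RP^2$ are understood as equivariant objects on $S^2$.

\subsection{Minimal maps}
A \emph{minimal map} into $(N,g)$ is a smooth, non-constant, weakly conformal map $u$ with bounded differential and vanishing tension field $\tau_g(u)$, defined on $S^2$, $\RP^2$ or $\C$. Non-constant harmonic spheres are minimal maps, see \cite{Mor}, \cite{SU}.

We use the following standard facts, see \cite{HW53}, \cite{GOR}, \cite{Moo}. A minimal map has discrete fibers, and its branch points are isolated and of finite order. Near each of its points, the preimage of an embedded minimal surface is either everything or a null set. A point $z$ is an \emph{injective point} of $u\colon\Sigma\to N$ if $du_z\neq0$ and $u^{-1}(u(z))=\{z\}$. These points form an open set, and $u$ is \emph{simple} if this set has full measure. Every minimal map on $S^2$ or $\RP^2$ is of the form $u\circ\pi$, where $u$ is a simple minimal map on $S^2$ or $\RP^2$ and $\pi$ is a conformal branched covering.

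\begin{lemma}\label{lem:dichotomy}
Let $u\colon\Sigma\to N$ and $w\colon S\to N$ be minimal maps, with $u$ simple. Then either $w^{-1}(u(\Sigma))$ is a null set or $w=u\circ\pi$ for a weakly conformal map $\pi\colon S\to\Sigma$.
\end{lemma}

\begin{proof}
Remove from $S$ the discrete set of points which $w$ maps to images of branch points of $u$. The rest $S'$ is connected. For $z\in S'$, the set $u(\Sigma)$ is near $w(z)$ a finite union of embedded minimal discs, any two of which meet in a null set. So either $w$ maps a neighborhood of $z$ into exactly one of these discs, or $w^{-1}(u(\Sigma))$ is null near $z$. By connectedness the same alternative holds on all of $S'$. In the first case we obtain $\pi$ on $S'$. It extends continuously to $S$ because $u$ has finite fibers, and the singularities are removable.
\end{proof}

\subsection{Second variation}
Let $u$ be a minimal map and let $u_\alpha$ be its derivatives along an orthonormal frame. For a compactly supported field $v$ along $u$, half the second variation of the energy is
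$$Q_u(v)=\int|\nabla v|^2-\sum_\alpha\langle R(v,u_\alpha)u_\alpha,v\rangle=\int\langle Lv,v\rangle,$$
where $L$ is the Jacobi operator.

\begin{definition}
Let $0<\rho\leq\infty$. A minimal map $u$ is \emph{$\rho$-unstable} if $Q_u(v)<0$ for a smooth compactly supported $v$ with $\diam u(\spt v)<\rho$, and \emph{$\rho$-stable} otherwise. We omit $\rho$ if $\rho=\infty$. A metric is \emph{unstable} if all its minimal maps, on $S^2$, $\RP^2$ and $\C$, are unstable.
\end{definition}

Now let $u$ be defined on $\Sigma$ and extend $g$ complex bilinearly. In a conformal coordinate $z$, the field $u_z$ spans an isotropic line bundle $\ell\subset u^*TN\otimes\C$, which is holomorphic for $\nabla_{\bar z}$ and extends over the branch points, see \cite{MM}. Hence $u^*TN$ splits smoothly into a tangential and a normal part. We write $v^\perp$ for the normal part of $v$. By the Bianchi identity, in the coordinate $z$ we have $LX=-4(\nabla_z\nabla_{\bar z}X+R(X,u_z)u_{\bar z})$. For sections $X$ of $\ell$ the curvature term vanishes, and so
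\begin{equation}\label{eq:tangential}
\int\langle L(X+\bar X),v\rangle=8\re\int\langle\nabla_{\bar z}X,\nabla_zv\rangle,\qquad Q_u(X+\bar X)=8\int|\nabla_{\bar z}X|^2 .
\end{equation}
Let $T_u$ be the space of fields $X+\bar X$ with $X$ a holomorphic section of $\ell$. These are the fields $du(Z)$, where $Z$ is a meromorphic vector field whose pole orders do not exceed the branching orders of $u$. Let $T_u^0\subset T_u$ be the subspace for which $Z$ is holomorphic. Then $\dim T_u^0=d_\Sigma$ and $\dim T_u=d_\Sigma+2b$, where $b$ is the total branching order. We record two consequences of \eqref{eq:tangential}.
\begin{itemize}
\item[(T1)] $T_u\subset\ker L$, and every tangential $W^{1,2}$ field $v$ with $Q_u(v)\leq0$ lies in $T_u$.
\item[(T2)] If a distributional field $v$ annihilates $L(du(Y))$ for all smooth vector fields $Y$ on $\Sigma$, then $\langle u_z,\nabla_zv\rangle=0$.
\end{itemize}
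Indeed, in (T2) the quadratic differential $\langle u_z,\nabla_zv\rangle dz^2$ is holomorphic by Weyl's lemma and therefore vanishes.

\subsection{Limits of minimal maps}\label{sec:limits}
A sequence of smooth functions $\varphi_j$ on $N$ is \emph{controlled} if it is bounded in $C^2$ and tends to zero in $C^1$. We then write $g_j=e^{2\varphi_j}g$. Norms and derivatives still refer to $g$. A $g_j$-minimal map $w_j$ satisfies
\begin{equation}\label{eq:tension}
\tau_g(w_j)=|dw_j|^2(\nabla\varphi_j)^\perp .
\end{equation}
Consider a sequence of such maps on a fixed domain. If the domain is closed and $\sup|dw_j|$ is bounded then, by elliptic estimates, a subsequence converges in $C^1$ to a $g$-minimal map $w$. The limit is non-constant because squared $g$-distance functions are strictly $g_j$-convex on balls of a fixed radius. In all other cases we rescale the domain by $\sup|dw_j|$ around a point where $|dw_j|$ is at least half its supremum. A subsequence of the rescaled maps, again denoted $w_j$, converges in $C^1_{\rm loc}(\C)$ to a $g$-minimal map $w\colon\C\to N$, called a \emph{bubble}. In both cases we call $w$ a \emph{limit} of $(w_j)$. If the energies are bounded then bubbles extend to minimal spheres by \cite[Theorem 3.6]{SU}, and we regard them as such. This does not affect $\rho$-stability since points have zero capacity.

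Let $v$ be a compactly supported field along a limit $w$ and let $v_j$ be its parallel transport to $w_j$. Differentiating the $g_j$-energy of $\exp^g(tv_j)$ twice gives
\begin{equation}\label{eq:second-variation-limit}
Q^{g_j}_{w_j}(v_j)=Q_w(v)+\int|dw_j|^2\,\nabla^2\varphi_j(v_j,v_j)+o(1).
\end{equation}
Dominated convergence now yields the following.

\begin{lemma}\label{lem:stable-limit}
If the $w_j$ are $\rho$-stable and $\nabla^2\varphi_j\circ w_j\to0$ almost everywhere on the domain of $w$, then $w$ is $\rho$-stable. In particular, the smooth functions $\varphi$ for which $e^{2\varphi}g$ is unstable form a $C^2$-open set.
\end{lemma}

\section{Minimal maps in generic metrics}\label{sec:generic}
We need a bumpy metric theorem within a conformal class. Results of this kind are due to Moore \cite{Moo}, and the dimension count below parallels that of B\"ohme-Tromba \cite{BT} for discs. We include a proof of the exact statement used later, which allows branch points in dimension three.

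\begin{definition}\label{def:regular}
A simple minimal map $u\colon\Sigma\to N$ is \emph{regular} if $\ker L=T_u$ and one of the following holds.
\begin{enumerate}
\item $u$ is an immersion.
\item $n=3$, all branch points $z_i$ have order one, and every $v\in T_u$ with $\nabla_zv(z_i)\in\ell$ for all $i$ belongs to $T_u^0$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:generic}
For a dense set of $\psi\in C^\infty(N)$, all simple minimal maps from $S^2$ and $\RP^2$ to $(N,e^{2\psi}g)$ are regular.
\end{proposition}

\begin{proof}
Let $P$ be a separable Banach space which embeds continuously and densely into $C^\infty(N)$. Fix $\Sigma$, an integer $k\geq0$, and integers $b_1,\dots,b_k\geq1$ with sum $b$. Let $\mathcal Z$ be the set of tuples $(u,z_1,\dots,z_k,\psi)$ such that $\psi\in P$ and $u$ is a simple minimal map for $e^{2\psi}g$ whose branch points are exactly the $z_i$, with orders $b_i$. We view $u$ as a map of Sobolev class $H^r$ with $r$ large. Near a given point of $\mathcal Z$, identify the bundles $u^*TN$ by parallel transport, fix charts around $z_i$ and $u(z_i)$, and set
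$$F(u,z_1,\dots,z_k,\psi)=\big(\tau_{e^{2\psi}g}(u),\,(\partial_z^lu(z_i))_{1\leq i\leq k,\,1\leq l\leq b_i}\big)\in H^{r-2}\times\C^{nb}.$$
This map vanishes on $\mathcal Z$ and is as often differentiable as we wish if $r$ is large. Its partial derivative $D'F$ in the variables $(u,z_1,\dots,z_k)$ is Fredholm of index $2k-2nb$.

We claim that at the given point the image of the full derivative $DF$ has codimension at most $d_\Sigma+4b$. An element of its annihilator consists of a distributional field $J$ and vectors $c_{il}\in\C^n$ such that
\begin{equation}\label{eq:annihilator}
\big\langle J,\,Lv+|du|^2(\nabla\chi)^\perp\big\rangle=\re\sum_{i,l}c_{il}\cdot\big(\partial_z^lv(z_i)+D(\partial_z^lu)(z_i)\zeta_i\big)
\end{equation}
for all variations $(v,\zeta,\chi)$. In particular, $LJ$ is supported in the points $z_i$ and has order at most $b_i$ there. So $J$ is smooth elsewhere and of class $H^{1/2-b_i}$ near $z_i$. Rescaled interior estimates give
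\begin{equation}\label{eq:growth}
|J(z)|\leq C|z-z_i|^{-b_i-1/2}.
\end{equation}
Every normal field supported near an injective point is of the form $(\nabla\chi)^\perp$ with $\chi\in C^\infty(N)$. Hence $J$ is tangential away from the $z_i$, say $J=du(Z)$. For $v=du(Y)$ and $\zeta_i=-Y(z_i)$ the right-hand side of \eqref{eq:annihilator} vanishes, because the order of vanishing of $du$ is invariant under diffeomorphisms of $\Sigma$. By (T2) we have $\langle u_z,\nabla_zJ\rangle=0$, which says that $Z$ is holomorphic. By \eqref{eq:growth} it has a pole of order at most $2b_i$ at $z_i$. Such vector fields form a space of real dimension $d_\Sigma+4b$.

It remains to see that $Z$ determines $(J,c)$. If $Z=0$ then $J$ is supported in the $z_i$. If $J$ were non-zero at $z_i$ then the top order symbol of $LJ$ would be a non-zero multiple of $|\xi|^2$. By \eqref{eq:annihilator} this symbol is also a harmonic polynomial, which is impossible. So $J=0$ and then $c=0$. This proves the claim.

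Let $V$ be a complement of the image of $DF$. Near the given point, $F^{-1}(V)$ is a manifold containing $\mathcal Z$, and its projection to $P$ is Fredholm of index $2k-2nb+\dim V$. At points of $\mathcal Z$ lying over a regular value we thus have
\begin{equation}\label{eq:count}
\dim\ker D'F\leq d_\Sigma+2k-2(n-2)b.
\end{equation}
Countably many such neighborhoods cover $\mathcal Z$, and there are countably many choices of $\Sigma$, $k$ and $b_i$. By the Sard-Smale theorem \cite{Sma65} there is a residual set of $\psi\in P$ for which \eqref{eq:count} holds for all simple minimal maps.

Fix such a $\psi$. Conformal reparametrizations contribute $d_\Sigma$ dimensions to $\ker D'F$. Hence $(n-2)b\leq k\leq b$, and they make up the entire kernel. If $b=0$ this means that $\ker L=T_u$. Otherwise $n=3$ and all $b_i$ equal $1$. Then $u_{zz}(z_i)$ spans $\ell$ at $z_i$, and $\ker D'F$ is given by the equations $Lv=0$ and $\nabla_zv(z_i)+\zeta_iu_{zz}(z_i)=0$. So the Jacobi fields with $\nabla_zv(z_i)\in\ell$ for all $i$ are exactly the elements of $T_u^0$. By (T2), every Jacobi field satisfies $\nabla_zv(z_i)\in\ell^\perp$, where the complement is taken for the bilinear form. Since $\ell^\perp/\ell$ is a complex line, we get $\dim\ker L\leq d_\Sigma+2b$ and thus $\ker L=T_u$.
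\end{proof}

\section{Concentrating an instability}\label{sec:concentrate}
This section is devoted to the first ingredient. A \emph{potential} along a minimal map $u\colon\Sigma\to N$ is a smooth field $W$ of symmetric endomorphisms of $u^*TN$ which vanish on tangential vectors. We set
$$L_W=L-|du|^2W\quad\text{and}\quad Q_W(v)=Q_u(v)-\int|du|^2\langle Wv,v\rangle .$$
Notice that $T_u\subset\ker L_W$.

\begin{proposition}\label{prop:path}
Let $u\colon\Sigma\to N$ be regular and unstable, let $U\subset\Sigma$ be an open set of full measure without branch points, and let $\rho>0$. Then there are potentials $W_*$ and $W_s$, $s\in\R$, supported in a common compact subset of $U$, such that $W_s$ is smooth in $s$, vanishes for $s\leq0$, equals $W_1$ for $s\geq1$, and the following hold.
\begin{itemize}
\item[(a)] $\ker L_{W_s}=T_u$ for all $s$.
\item[(b)] $Q_{W_1}(v)<0$ for some smooth $v$ with $\diam u(\spt v)<\rho$.
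\item[(c)] $W_s\geq W_*$ for all $s$, and $L_{W_*}$ has a negative eigenvalue.
\end{itemize}
\end{proposition}

\begin{proof}
Let $H$ be the space of $W^{1,2}$ fields which are $L^2$-orthogonal to $T_u$. Property (a) says that $Q_{W_s}$ is non-degenerate on $H$. By assumption $Q_u$ is non-degenerate on $H$ and has index $i\geq1$. We first raise the $i$-th eigenvalue almost to zero and then add a narrow well.

There exists a non-negative $\chi\in C_c^\infty(U)$ such that the form
$$q_a(v)=Q_u(v)+a\int\chi|du|^2|v^\perp|^2$$
is positive definite on $H$ for $a=1$. Otherwise, take $\chi_j$ increasing to infinity on $U$ and $v_j\in H$ of unit $L^2$-norm on which the corresponding forms are non-positive. The $v_j$ are bounded in $W^{1,2}$. A weak limit is a non-zero tangential field $v\in H$ with $Q_u(v)\leq0$, contradicting (T1).

The eigenvalues $\mu_1(a)\leq\mu_2(a)\leq\dots$ of $q_a$ on $H$ are continuous and non-decreasing in $a$. Let $a_0\in(0,1)$ be the first zero of $\mu_i$. For $0\leq a<a_0$ the form $q_a$ is non-degenerate of index $i$, and $\mu_{i+1}(a_0)>0$. Choose an orthonormal eigenbasis for $q_{a_0}$. Let $v_0$ be its $i$-th element and let $H_+\subset H$ be the orthogonal complement of the first $i$ elements. There is $c>0$ such that
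\begin{equation}\label{eq:coercive}
q_{a_0}(v_+-tv_0)=q_{a_0}(v_+)\geq 2c\|v_+\|^2_{W^{1,2}}\qquad\text{for all $v_+\in H_+$ and $t\in\R$.}
\end{equation}
By (T1), the smooth field $v_0$ is not tangential. Choose a disc $B$ with center $p$ and closure in $U$ such that $v_0^\perp\neq0$ on $\bar B$ and $\diam u(B)<\rho$. On $B$ set $\nu=v_0^\perp/|v_0^\perp|^2$, so that $\langle v_0,\nu\rangle=1$.

For small $\varepsilon>0$ let $0\leq\theta\leq1$ be smooth, supported in $B(p,2\varepsilon)$, and equal to $1$ on $B(p,\varepsilon)$. For $\beta>0$ define
$$\omega(v)=\beta\varepsilon^{-2}\int\theta\,\langle v,\nu\rangle^2 .$$
Let $t(v_+)$ be the mean of $\langle v_+,\nu\rangle$ over $B(p,2\varepsilon)$. The space
$$H'=\{v_+-t(v_+)v_0: v_+\in H_+\}$$
has codimension $i$ in $H$. For $v=v_+-t(v_+)v_0$ we have $\langle v,\nu\rangle=\langle v_+,\nu\rangle-t(v_+)$ on $B$. The Poincar\'e inequality therefore gives $\omega(v)\leq C\beta\|v_+\|^2_{W^{1,2}}$ with $C$ independent of $\varepsilon$. We fix $\beta=c/C$.

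Next, let $\eta\in C_c^\infty(B)$ be a logarithmic cutoff function which equals $1$ on $B(p,\varepsilon)$. As $\varepsilon\to0$, the field $\eta\nu$ tends to zero in $W^{1,2}$ while $\omega(\eta\nu)$ stays bounded away from zero. We fix $\varepsilon$ so small that
\begin{equation}\label{eq:well}
q_1(\eta\nu)<\omega(\eta\nu).
\end{equation}
By \eqref{eq:coercive} and the choice of $\beta$, the form $q_{a_0}-\omega$ is coercive on $H'$. Hence so is $q_{a_1}-\omega$ for some $a_1\in(0,a_0)$. For $0\leq t\leq1$, the form $q_{a_1}-t\omega$ is then positive definite on a subspace of codimension $i$ and negative definite on a subspace of dimension $i$. It is therefore non-degenerate on $H$.

Consider the path which runs from $q_0$ to $q_{a_1}$ through the forms $q_a$ and then to $q_{a_1}-\omega$ through the forms $q_{a_1}-t\omega$. Each of its members is $Q_W$ for a potential $W$. Parametrize the path smoothly by $s\in[0,1]$, stationary near the corner and the ends, and let $W_*$ be the potential of $q_{a_1}$. We have shown (a). Property (b) follows from \eqref{eq:well}, and (c) holds by construction.
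\end{proof}

\section{Realizing potentials by a conformal factor}\label{sec:realize}
We now build the paths of Proposition~\ref{prop:path} into the metric.

\begin{theorem}\label{thm:realize}
Let $g$ be unstable and $\rho>0$. Let $u_i\colon\Sigma_i\to N$, $i=1,\dots,l$, be regular minimal maps, no two of which differ by a conformal diffeomorphism, and let $\Gamma$ be the union of their images. Then there is a controlled sequence $(\varphi_j)$, with $\varphi_j$ supported within distance $e^{-j}$ of $\Gamma$, such that the following hold.
\begin{itemize}
\item[(i)] Each $u_i$ is minimal and $\rho$-unstable for $g_j$.
\item[(ii)] If, along a subsequence, $g_j$-minimal maps $w_j$ converge to $u_i$ in $C^1(\Sigma_i)$, then $w_j$ is a conformal reparametrization of $u_i$ for large $j$.
\item[(iii)] The metric $g_j$ is unstable for large $j$.
\end{itemize}
Statement {\rm(ii)} also holds for the sequence $\varphi_j=0$.
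\end{theorem}

\begin{proof}
Let $U_i$ be the set of injective points of $u_i$ which are not mapped into the image of one of the other maps. It is open, and it has full measure by Lemma~\ref{lem:dichotomy}. Proposition~\ref{prop:path} gives potentials $W_s$ and $W_*$ along $u_i$, supported in a compact set $K_i\subset U_i$. The normal exponential maps embed small disc bundles over neighborhoods of the $K_i$ as disjoint tubes which meet $\Gamma$ only in their zero sections. For large $j$ and a normal vector $y$ in one of these bundles set
$$\varphi_j(\exp y)=-\tfrac12\big\langle W_{\sigma_j(|y|)}\,y,y\big\rangle,\qquad\text{where}\quad\sigma_j(r)=-1-\frac{\log r}{j},$$
and extend $\varphi_j$ by zero. The potential in this formula is $0$ for $|y|\geq e^{-j}$ and $W_1$ for $|y|\leq e^{-2j}$, so $\varphi_j$ is smooth. Since $r|\sigma_j'|=r^2|\sigma_j''|=1/j$, we have in the tubes
\begin{equation}\label{eq:derivatives}
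\nabla\varphi_j=-W_{\sigma_j(|y|)}\,y+O(|y|/j),\qquad\nabla^2\varphi_j=-W_{\sigma_j(|y|)}+O(1/j),
\end{equation}
where tangent spaces are identified along normal geodesics. Thus $(\varphi_j)$ is controlled.

(i) The function $\varphi_j$ vanishes to first order on $\Gamma$ and has Hessian $-W_1$ along $u_i$. So $u_i$ is $g_j$-minimal with second variation $Q_{W_1}$, and (b) applies.

(ii) Write $u=u_i$. By the implicit function theorem we may precompose the $w_j$ with conformal diffeomorphisms tending to the identity so that $w_j=\exp_uv_j$, where $v_j$ is $L^2$-orthogonal to $T_u^0$ and $t_j=\|v_j\|_{C^1}\to0$. Suppose that $t_j>0$ along a subsequence. Equation \eqref{eq:tension} is semilinear, so it takes the form
\begin{equation}\label{eq:linearized}
-Lv_j=|dw_j|^2(\nabla\varphi_j\circ w_j)^\perp+O(t_j^2).
\end{equation}
Since $\nabla\varphi_j$ vanishes on $\Gamma$ and is uniformly Lipschitz, the right-hand side is $O(t_j)$. By the $W^{2,p}$ estimates, a subsequence of $v_j/t_j$ converges in $C^1$ to a field $v\neq0$ orthogonal to $T_u^0$. We may also assume that $\min\{1,\max\{0,\sigma_j(t_j)\}\}$ converges to some $s$.

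We claim that $t_j^{-1}\nabla\varphi_j(w_j(z))\to-W_sv(z)$ for every $z$. If $z\notin K_i$ then both sides vanish for large $j$. If $z\in K_i$ then $w_j(z)=\exp y_j$ for normal vectors $y_j$ with $y_j/t_j\to v^\perp(z)$. When $v^\perp(z)=0$ the claim is immediate from \eqref{eq:derivatives}. Otherwise it follows from \eqref{eq:derivatives} and
$$\sigma_j(|y_j|)-\sigma_j(t_j)=-j^{-1}\log(|y_j|/t_j)\to0.$$
We can thus divide \eqref{eq:linearized} by $t_j$ and pass to the limit to obtain $L_{W_s}v=0$. By (a) we have $v\in T_u$. If $u$ is an immersion then $T_u=T_u^0$, which is a contradiction.

Otherwise $n=3$. Let $z_0$ be a branch point of $u$, necessarily of order one. In coordinates we have $u_z=(z-z_0)u_{zz}(z_0)+O(|z-z_0|^2)$. Along a small circle around $z_0$, the orthonormal frame $(u_x,u_y)/|u_x|$ is therefore close to one full rotation of a fixed plane. This is an essential loop in the space ${\rm SO}(3)$ of orthonormal $2$-frames. For large $j$ the same is true for the frames of the weakly conformal maps $w_j$, so $dw_j$ has a zero inside the circle. We obtain points $z_j\to z_0$ with
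$$0=\partial_zw_j(z_j)=(z_j-z_0)u_{zz}(z_0)+O(|z_j-z_0|^2)+t_j\nabla_zv(z_0)+o(t_j).$$
It follows first that $|z_j-z_0|=O(t_j)$ and then that $\nabla_zv(z_0)\in\ell$. Definition~\ref{def:regular} gives $v\in T_u^0$, again a contradiction. The same argument with $W_s=0$ applies to $\varphi_j=0$.

(iii) Suppose that there are stable $g_j$-minimal maps $w_j$ for infinitely many $j$, and let $w$ be a limit. If $w^{-1}(\Gamma)$ is a null set then $w$ is stable by Lemma~\ref{lem:stable-limit}, contradicting the assumption on $g$. So by Lemma~\ref{lem:dichotomy} we have $w=u_i\circ\pi$ for some $i$. Let $v$ and $v_j$ be as in \eqref{eq:second-variation-limit}. By \eqref{eq:derivatives} and (c), we have pointwise
$$\limsup_{j\to\infty}\nabla^2\varphi_j(v_j,v_j)\leq-\langle(W_*\circ\pi)v,v\rangle .$$
Fatou's lemma and \eqref{eq:second-variation-limit} yield
$$0\leq Q_w(v)-\int|dw|^2\langle(W_*\circ\pi)v,v\rangle .$$
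Let $v_*$ be an eigenfield of $L_{W_*}$ with eigenvalue $\mu<0$ and take $v=\eta\cdot v_*\circ\pi$, where $\eta$ has compact support. By conformal invariance and integration by parts, the inequality becomes
$$0\leq\int\big(|\nabla\eta|^2+\mu\,\eta^2|\det d\pi|\big)\,|v_*\circ\pi|^2 .$$
This fails for $\eta=1$ if the domain of $w$ is closed. If the domain is $\C$ then $\pi$ has dense image and $v_*\circ\pi$ is bounded, so it fails for logarithmic cutoff functions increasing to $1$.
\end{proof}

\section{Raising the least energy of $\rho$-stable spheres}\label{sec:raise}
Fix $\rho>0$. We set $\hat E(u)=E(u)$ for maps on $S^2$ and $\hat E(u)=\frac32E(u)$ for maps on $\RP^2$. The weight is chosen so that a definite factor is lost both when a sphere covers a projective plane and when a sphere bubbles off from one. In particular, for every conformal branched covering $\pi$ between such surfaces,
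\begin{equation}\label{eq:cover}
\hat E(u\circ\pi)\geq\tfrac43\hat E(u)\quad\text{unless $\pi$ is a diffeomorphism.}
\end{equation}
Let $e_\rho(g)$ be the infimum of $\hat E$ over all $\rho$-stable minimal maps from $S^2$ and $\RP^2$ to $(N,g)$, with $\inf\emptyset=\infty$. Passing to a limit in the sense of Section~\ref{sec:limits} does not increase $\hat E$. Hence Lemma~\ref{lem:stable-limit} shows that $e_\rho(g)>0$ and that $\varphi\mapsto e_\rho(e^{2\varphi}g)$ is lower semicontinuous in the $C^2$ topology.

\begin{proposition}\label{prop:raise}
Let $g$ be unstable and let $p,\Lambda<\infty$. Then there are smooth functions $\varphi$, arbitrarily small in $W^{2,p}$, such that $e^{2\varphi}g$ is unstable and $e_\rho(e^{2\varphi}g)>\Lambda$.
\end{proposition}

\begin{proof}
It suffices to increase $e_\rho$ by the factor $9/8$, since this can be repeated finitely many times. By Proposition~\ref{prop:generic}, Lemma~\ref{lem:stable-limit} and lower semicontinuity, a small smooth perturbation makes all simple minimal maps regular, keeps the metric unstable, and retains at least $9/10$ of the value of $e_\rho$. So we may assume that all simple minimal maps for $g$ are regular and that $\lambda=e_\rho(g)$ is finite, provided that we increase $e_\rho$ by the factor $5/4$.

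Let $\mathcal K$ be the set of $\rho$-stable minimal maps on $S^2$ and $\RP^2$ with $\hat E\leq5\lambda/4$. If $u\circ\pi$ is $\rho$-stable then so is $u$. Hence, by \eqref{eq:cover}, all members of $\mathcal K$ are simple and thus regular.

We use the following compactness property. Let $(\varphi_j)$ be controlled and let $w_j\colon\Sigma\to N$ be $g_j$-minimal with $\hat E(w_j)\leq5\lambda/4$. Suppose that every bubble of conformal reparametrizations of the $w_j$ has energy at least $\lambda$. Then a subsequence converges in $C^1(\Sigma)$ after conformal reparametrization.

Indeed, if $\Sigma=\RP^2$ then $E(w_j)\leq5\lambda/6$, so there is no bubble and the differentials are bounded. If $\Sigma=S^2$ and the differentials are unbounded, we carry out the rescaling by M\"obius transformations, so that $w_j$ converges to a bubble in $C^1_{\rm loc}(S^2\setminus\{\infty\})$. If the differentials were still unbounded then a second bubble would form at $\infty$, and the two together would have energy at least $2\lambda$. This is impossible, and the property follows.

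Applied with $\varphi_j=0$, it shows that $\mathcal K$ is compact modulo reparametrization. By the last statement of Theorem~\ref{thm:realize}, it is also discrete. Let $u_1,\dots,u_l$ represent its finitely many classes, and let $\Gamma$ and $\varphi_j$ be given by Theorem~\ref{thm:realize}. Then $g_j$ is unstable for large $j$. Moreover $\varphi_j\to0$ in $W^{2,p}$, because the $\varphi_j$ are bounded in $C^2$ and the volumes of their supports tend to zero.

We claim that $e_\rho(g_j)\geq5\lambda/4$ for large $j$. Otherwise there are, along a subsequence, $\rho$-stable $g_j$-minimal maps $w_j\colon\Sigma\to N$ with $\hat E(w_j)\leq5\lambda/4$. Let $w$ be any limit of reparametrizations of the $w_j$. If $w^{-1}(\Gamma)$ were a null set then Lemma~\ref{lem:stable-limit} would give $w\in\mathcal K$, and the image of $w$ would lie in $\Gamma$, which is absurd. So $w=u_i\circ\pi$ for some $i$ by Lemma~\ref{lem:dichotomy}, and $\pi$ is a diffeomorphism by \eqref{eq:cover}. In particular $\hat E(w)\geq\lambda$. By the compactness property we may assume that $w_j\to u_i$ in $C^1$ for some $i$. Parts (ii) and (i) of Theorem~\ref{thm:realize} now show that $w_j$ is $\rho$-unstable for large $j$, a contradiction.
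\end{proof}

\section{Unstable metrics on $2$-connected manifolds}\label{sec:start}
To start the construction we need one unstable metric. For spheres this is the averaging argument of Leung \cite{Leu}, and further examples are in Howard-Wei \cite{HoW}. The operator $\mathcal A$ below is the generator of a stochastic flow acting on tensors. Elworthy-Rosenberg \cite{ER} used such flows in the opposite direction, to prove that homotopy groups vanish.

\begin{lemma}\label{lem:criterion}
Let $Y,X_1,\dots,X_m$ be vector fields on $N$ and let $\mathcal A=\Lie_Y+\sum_a\Lie_{X_a}^2$, where $\Lie$ is the Lie derivative. If $\mathcal Ag$ is negative definite then $g$ is unstable. In particular, the round metric on $S^n$, $n\geq3$, is unstable.
\end{lemma}

\begin{proof}
Set $Z=Y+\sum_a\nabla_{X_a}X_a$. There is $c>0$ such that for every tangent vector $\xi$
$$\tfrac12\mathcal Ag(\xi,\xi)=\sum_a\big(|\nabla_\xi X_a|^2-\langle R(X_a,\xi)\xi,X_a\rangle\big)+\langle\nabla_\xi Z,\xi\rangle\leq-2c|\xi|^2 .$$
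Let $w$ be a minimal map and let $\eta$ have compact support. Since $\tau_g(w)=0$, we have $\int\eta^2\sum_\alpha\langle\nabla_{w_\alpha}Z,w_\alpha\rangle=-2\int\eta\langle Z,dw(\nabla\eta)\rangle$. Together with Young's inequality this gives
$$\sum_aQ_w(\eta\cdot X_a\circ w)\leq-c\int\eta^2|dw|^2+C\int|\nabla\eta|^2 .$$
The right-hand side is negative for $\eta=1$ on a closed domain, and for a suitable logarithmic cutoff function on $\C$. On the round sphere take $Y=0$ and let the $X_a$ be the gradients of the coordinate functions of $\R^{n+1}$. Then $\mathcal Ag=(4-2n)g$.
\end{proof}

\begin{proposition}\label{prop:start}
Every manifold $N$ as in Theorem~\ref{thm:main} carries an unstable metric.
\end{proposition}

\begin{proof}
If $n\leq5$ then $N$ is a homotopy sphere. It is diffeomorphic to $S^n$ by Perelman's theorem \cite{MT} for $n=3$, by assumption for $n=4$, and by \cite[\S9]{Mil} for $n=5$. Let $n\geq6$. By \cite[Theorem 6.1]{Sma62}, there is a Morse function $f$ on $N$ without critical points of index $1$ or $2$. Around the critical points choose disjoint charts in which $f=f(0)-|x|^2+|y|^2$, with $(x,y)\in\R^k\times\R^{n-k}$. Let $Y$ be a vector field which equals $x\cdot\partial_x-y\cdot\partial_y$ in these charts and satisfies $Yf<0$ at all regular points.

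We will choose fields $X_a$ supported in the charts. Call a smooth positive semidefinite symmetric $2$-tensor $G$ \emph{good} at a point if $G>0$ and $\mathcal AG<0$ there. We claim that the $X_a$ can be chosen so that for every $z\in N$ there are $\delta_z>0$ and a tensor $G_z$ which is good at $z$ and satisfies $\mathcal AG_z\leq0$ on $\{f\leq f(z)+\delta_z\}$.

The claim implies the proposition. Indeed, for each value $c$, a finite sum of such tensors gives $G^c$ and $\delta>0$ such that $G^c$ is good on $\{|f-c|\leq\delta\}$ and $\mathcal AG^c\leq0$ on $\{f\leq c+\delta\}$. If $G$ is good on $\{f\leq c-\delta\}$ then $G+tG^c$ is good on $\{f\leq c+\delta\}$ for large $t$. A continuity argument in $c$ yields a tensor which is good everywhere, and Lemma~\ref{lem:criterion} applies.

To prove the claim, consider first the model of a critical point of index $k\geq3$ on all of $\R^n$. Let $h$ be the convolution of $|x|^{-5/2}$ with the standard Gaussian on $\R^k$. This is a smooth, positive, radially decreasing function with
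$$x\cdot\nabla h+\Delta h=-\tfrac52h .$$
In particular $-\Delta h/h\leq5/2$. At infinity, $h$ is asymptotic to $|x|^{-5/2}$ and its derivatives of order $l$ are $O(|x|^{-5/2-l})$. Thus $|\nabla h|/h$ is bounded and $\Delta h/h\to0$. Let $0\leq\theta_0\leq1$ be a cutoff function which equals $1$ on $B(0,1)$ and is supported in $B(0,2)$, and set
$$\theta=\theta_0(\cdot/R),\qquad X_a=\theta\,\partial_{x_a}\quad(a\leq k),\qquad G=h(x)(1+|y|^2)^2\,(dx^2+dy^2).$$
A direct computation gives
$$\mathcal AG\leq\Big(-\frac12-(1-\theta^2)\frac{\Delta h}{h}-\frac{4|y|^2}{1+|y|^2}+\frac CR\Big)G .$$
Where $\theta<1$ we have $|x|\geq R/2$ or $|y|\geq R/2$. Hence $\mathcal AG<0$ everywhere if $R$ is large. For $k=0$ we use no fields $X_a$ and take $G=dy^2$, so that $\mathcal AG=-2G$.

Multiply $G$ by a non-increasing function of $|x|$ which drops from $1$ to $0$ on $[3R,4R]$, and by a function of $|y|$ which drops from $1$ to $0$ on $[5R,6R]$. The resulting tensor $G'$ is compactly supported and good on $B(0,3R)$. Since the first factor is non-increasing along $Y$, we have $\mathcal AG'\leq0$ on $\{|y|^2-|x|^2<9R^2\}$. A homothety, which preserves $Y$, shrinks $G'$ and the $X_a$ into the Morse chart. The shrunken tensor serves as $G_z$ for the critical point and for all $z$ in the support of its fields $X_a$.

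Every remaining point $z$ is the center of a flow box with coordinates $(t,x')$ in which $Y=\partial_t$ and all $X_a$ vanish. There we take $G_z=\psi(t)\chi(x')(dt^2+dx'^2)$. Here $\psi\geq0$ is supported in a small interval $(-2t_0,t_0)$, is non-increasing on $[-t_0,t_0]$, and satisfies $\psi'(0)<0$. The function $\chi\geq0$ satisfies $\chi(0)=1$ and has support so small that $f>f(z)$ on $[-2t_0,-t_0]\times\spt\chi$. This proves the claim.
\end{proof}

\section{Proofs of main theorem and its consequences}\label{sec:proofs}
Let $h$ be a continuous Riemannian metric on $N$ and $m\in\mathbb N$. Denote by $\mathcal H_m(h)$ the set of maps $u\in W^{1,2}(S^2,N)$ such that
$$E_h(u)\leq m,\qquad\diam u(S^2)\geq1/m,\qquad d(u(z),u(z'))\leq m|z-z'|^{1/m}\quad\text{for all }z,z',$$
and such that $E_h(u)\leq E_h(v)$ whenever $v$ agrees with $u$ outside a compact subset of an open disc of radius $1/m$. Here $d$ is the background distance. Harmonic spheres in $(N,h)$ are H\"older continuous by \cite{LW}, see also \cite[Section 6]{MVW}. Hence every non-constant harmonic sphere belongs to some $\mathcal H_m(h)$.

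\begin{lemma}\label{lem:closed}
If $h_j\to h$ uniformly and $u_j\in\mathcal H_m(h_j)$, then a subsequence of $(u_j)$ converges uniformly to a map $u\in\mathcal H_m(h)$.
\end{lemma}

\begin{proof}
A subsequence converges uniformly and weakly in $W^{1,2}$, and only the minimality of the limit $u$ needs proof. Let $v$ agree with $u$ outside a closed disc $B'$ contained in an open disc $B$ of radius $1/m$, and let $\varepsilon>0$. By the energy bound there is a closed annulus $A\subset B\setminus B'$, surrounding a disc $D\supset B'$, on which $u$ and infinitely many of the $u_j$ have energy at most $\varepsilon$. Embed $N$ in a Euclidean space, with nearest point projection $\Pi$. Let $v_j$ equal $v$ on $D$, equal $u_j$ outside $D\cup A$, and equal $\Pi(\eta u+(1-\eta)u_j)$ on $A$, where $\eta$ is a fixed cutoff function. The energy of $v_j$ on $A$ is at most $C\varepsilon+o(1)$, with $C$ independent of $\varepsilon$. The minimality of $u_j$ and lower semicontinuity give $E_h(u|_D)\leq E_h(v|_D)+C\varepsilon$. Thus $E_h(u)\leq E_h(v)+C\varepsilon$.
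\end{proof}

\begin{lemma}\label{lem:step}
Let $g$ be a smooth unstable metric, $m\in\mathbb N$ and $n<p<\infty$. Then there are smooth functions $\psi$, arbitrarily small in $W^{2,p}$, such that $e^{2\psi}g$ is unstable and $\mathcal H_m(e^{2\psi}g)=\emptyset$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:raise} there are unstable metrics $h_j=e^{2\psi_j}g$ with $\psi_j\to0$ in $W^{2,p}$ and $e_{1/j}(h_j)>m$. Suppose that there exists $u_j\in\mathcal H_m(h_j)$ for infinitely many $j$. Then $u_j$ is a minimal sphere of energy at most $m$. So there is a field $v_j$ with negative second variation and $\diam u_j(\spt v_j)<1/j$. By Lemma~\ref{lem:closed} we may assume that $u_j$ converges uniformly to a $g$-minimal sphere $u$, and also that the sets $u_j(\spt v_j)$ converge to a point $q$. The fiber $u^{-1}(q)$ is finite, and $\spt v_j$ eventually lies in any given neighborhood of it. Thus, for large $j$, the field $v_j$ is supported in a union of disjoint discs of radius less than $1/m$. Its restriction to one of these discs has negative second variation, which contradicts the minimality of $u_j$.
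\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g_0$ be an unstable metric, given by Proposition~\ref{prop:start}. On $S^n$ we take the round metric, which is unstable by Lemma~\ref{lem:criterion}. Fix $p>n$ and $\varepsilon>0$. We inductively choose smooth functions $\psi_m$ and numbers $\delta_m>0$ as follows. Given the unstable metric $g_{m-1}$, Lemma~\ref{lem:step} provides $\psi_m$ such that $g_m=e^{2\psi_m}g_{m-1}$ is unstable, $\mathcal H_m(g_m)=\emptyset$, and
$$\|\psi_m\|_{W^{2,p+m}}\leq2^{-m}\varepsilon,\qquad\sup|\psi_m|\leq2^{-m}\delta_l\quad\text{for all }1\leq l<m.$$
By Lemma~\ref{lem:closed} there is $\delta_m>0$ such that $\mathcal H_m(e^{2\psi}g_m)=\emptyset$ for every continuous $\psi$ with $\sup|\psi|\leq\delta_m$.

The series $\varphi=\sum_m\psi_m$ converges in $W^{2,q}$ for every $q<\infty$, and $\|\varphi\|_{W^{2,p}}\leq C\varepsilon$. For each $m$ we have $\sup|\sum_{l>m}\psi_l|\leq\delta_m$ and hence $\mathcal H_m(e^{2\varphi}g_0)=\emptyset$. So every harmonic sphere in $(N,e^{2\varphi}g_0)$ is constant.
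\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:characterization}]
A continuous Riemannian metric is biLipschitz to a smooth one and therefore satisfies $(*)$. So (1) implies (2) by \cite{MVW}, and clearly (2) implies (3). If $\pi_2(N)=0$ then $N$ is $2$-connected of dimension at least three, and (3) fails by Theorem~\ref{thm:main} and the Sobolev embedding theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Approximate the metric $g$ in $C^1$ by smooth metrics $g_j$ which are bounded in $C^2$. They have uniformly bounded curvature and injectivity radii bounded below. Hence, for $g_j$ and for $g$, all balls up to a fixed radius are ${\rm CAT}(\kappa)$ for a fixed $\kappa$. By folding along radial geodesics, small balls are also $1$-Lipschitz retracts of $N$. In particular, a map which minimizes among maps into such a ball minimizes among all maps.

The proof of \cite[Theorem 5.7]{SU} gives $g_j$-minimal spheres whose energies are bounded in terms of one fixed essential family of smooth maps, and hence uniformly in $j$. As in Section~\ref{sec:limits}, after rescaling a subsequence converges in $C^1_{\rm loc}(\C)$ to a non-constant weakly conformal map $w$ of finite energy. By \cite[Section 3]{BFHMSZ}, harmonic maps into small balls of a ${\rm CAT}(\kappa)$ space are minimizing. So the rescaled maps minimize on discs of locally uniform size, and the proof of Lemma~\ref{lem:closed} shows that $w$ is locally minimizing on $\C$. By the removable singularity theorem in \cite[Section 3]{BFHMSZ}, a conformal harmonic map of finite energy from a punctured surface to a compact locally ${\rm CAT}(\kappa)$ space extends harmonically over the puncture. Thus $w$ extends to a harmonic sphere.
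\end{proof}

\section{Quasiconformality of harmonic spheres}\label{sec:qc}
The first half of Theorem~\ref{thm:qc} follows from the classical argument with the Hopf differential, compare with \cite[Section 3]{BFHMSZ}, once this is phrased for seminorms. The second half uses the dumbbell space from \cite[Section 3]{MVW}.

\begin{proof}[Proof of Theorem~\ref{thm:qc}]
Let $u\colon S^2\to X$ be harmonic. In a conformal chart let $\psi_t={\rm id}+tY$, where $Y$ is a smooth complex function with small support. Changing variables in the chart and on $S^1$, the energy of $u\circ\psi_t^{-1}$ in the chart equals
$$\frac1\pi\int\!\!\int_{S^1}s_z(\xi)^2\,\frac{(\det D\psi_t)^2}{|D\psi_t\,\xi|^4}\,d\xi\,dz .$$
At $t=0$ the derivative of the fraction is $-4\re(Y_{\bar z}\bar\xi^2)$. By minimality and Weyl's lemma, $q(z)=\int_{S^1}s_z(\xi)^2\bar\xi^2\,d\xi$ is holomorphic. Since $q\,dz^2$ is a quadratic differential on $S^2$, it vanishes. The seminorms $s$ with $\max_{S^1}s=1$ and $\int_{S^1}s(\xi)^2\bar\xi^2\,d\xi=0$ form a compact set. None of them is degenerate, because the integral is non-zero for $s=|\langle a,\cdot\rangle|$ with $a\neq0$. So they satisfy $\min_{S^1}s\geq1/Q$ for a universal $Q$. This proves the first statement.

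Now let $X$ consist of two round unit spheres joined by a segment of length $2$. It satisfies $(*)$. Write its metric as $dr^2+f(r)^2d\theta^2$ for $|r|\leq1+\pi$, where $f=0$ on $[-1,1]$ and $f(r)=\sin(|r|-1)$ otherwise. Set $c=1/2$ and $F=\max\{c,f\}$. Let $r(t)$ be the solution, with $r(0)=0$, of
$$r'=F(r)\quad\text{for }|r|\leq1+\pi/2,\qquad r'=f(r)\quad\text{for }|r|\geq1+\pi/2 .$$
Identify $S^2$ minus its poles conformally with $\R\times S^1$ and define $u(t,\theta)=(r(t),\theta)$. This map extends to a Lipschitz map on $S^2$, which is a conformal diffeomorphism onto its image where $|r|>1+\pi/6$. On the annulus $|r|<1$ its metric derivative is degenerate and non-zero. So $u$ is not infinitesimally quasiconformal.

It remains to show that $u$ locally minimizes the Reshetnyak energy. For a Sobolev map $v$ from a Lipschitz domain to $X$, let $I(v)$ be the energy density, $r_v$ the $r$-coordinate, and $J(v)$ the signed Jacobian, taken to be zero where $v$ lies in the segment. If $A$ is a Lipschitz function with integral zero on each of the two spheres, then $A$ times the area form is exact. Composing $v$ with the retractions onto the spheres, we see that $\int A(v)J(v)$ depends only on the trace of $v$.

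Near a point with $|r|>1+\pi/6$, choose such an $A$ with $|A|\leq1$ and $A=1$ near the image point. Then $I(v)\geq A(v)J(v)$ for all $v$, with equality for $u$ near the given point. So $u$ minimizes there.

For the region $|r|<1+\pi/3$ set $\kappa=c^2/F^2$. Choose $A=A(r)$ odd about the two equators, with $|A|\leq1-\kappa$ everywhere and $A=1-\kappa$ for $|r|\leq1+\pi/3$. For every $v$ we have
$$I(v)\geq(1-\kappa(r_v))|J(v)|+\kappa(r_v)(\partial_tr_v)^2\geq A(r_v)J(v)+\frac{2c^2}{F(r_v)}\,\partial_tr_v-c^2 .$$
The middle term on the right is the $t$-derivative of a Lipschitz function of $v$, so the integral of the right-hand side depends only on the trace of $v$. For $v=u$ and $|r|<1+\pi/3$, both ends of the inequality equal $F(r)^2$. So $u$ minimizes in this region as well.
\end{proof}

\end{document}
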